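\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:\nolinkurl{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title[KLR algebras and extremal vectors]{Simple Representations of Finite Type KLR Algebras via Extremal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McNamara's classification of the simple representations of finite type Khovanov-Lauda-Rouquier algebras, including the categorification of the dual PBW basis. The cuspidal representations and their powers are obtained directly from a matrix coefficient between two extremal vectors. The argument is the same for every type, convex order and ground field.
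\end{abstract}
\maketitle

\section{Introduction}

The positive half of the quantum group of a complex semisimple Lie algebra is categorified by the algebras of Khovanov and Lauda \cite{KL1,KL2} and Rouquier \cite{R}, which we call KLR algebras. It also has a PBW basis for each convex order on the positive roots, and one wants to see these bases in the representation theory.

For orders coming from Lyndon words, this was achieved by Kleshchev and Ram \cite{KR} and by Hill, Melvin and Mondragon \cite{HMM}. McNamara \cite[Theorem 3.1]{M1} settled the general case: each dual root vector is the class of a simple representation, called cuspidal, and the heads of the ordered products of cuspidal representations are exactly the simple representations. We give a short proof of this theorem, which appears below as Theorem \ref{main}. The computation of global dimension in \cite{M1} is a separate result and is not considered here.

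The difficulty lies in the cuspidal representations. In \cite{M1} they are found by elimination, inside an induction on height that carries all parts of the theorem at once. Their classes are computed with minimal pairs and the Levendorskii-Soibelman formula, up to a sign which is then fixed by geometry and folding. The later treatments of Tingley and Webster \cite{TW}, Kleshchev \cite{Kl} and McNamara \cite{M2} also obtain existence by counting, so the comparison with root vectors needs a further argument.

The work closest to ours is that of Kashiwara, Kim, Oh and Park \cite{KKOP1}. They construct determinantial modules, whose classes are quantum minors, from the Kang-Kashiwara categorification of highest weight modules \cite{KK}. Certain of these modules are cuspidal in the sense of \cite{TW} (see \cite[Proposition 3.23]{KKOP2}), and the corresponding minors are dual root vectors by Geiss, Leclerc and Schr\"oer \cite{GLS}. Murata \cite{Mu} builds standard modules in arbitrary type on this foundation.

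Our cuspidal representations are these determinantial modules, and like \cite{KKOP1} we reach them by stripping maximal strings of letters from a simple representation. Our contribution is a direct argument that dispenses with the supporting theory. We begin with one matrix coefficient of a lowest weight module. A look at the weights of that module shows that it is a power of a dual root vector, up to a power of $q$, and has the cuspidal vanishing property (Lemma \ref{coefficient}). An elementary fact about words ending in a repeated letter shows that it is the class of a simple representation, with no ambiguity of sign (Lemma \ref{simple}). So the existence of the cuspidal representations, their classes, their restrictions and the simplicity of their powers are all known before the classification starts. What remains is the shuffle argument of \cite{KR,M1}, now free of any induction on height.

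The proof uses no cyclotomic quotients, canonical bases, cuspidal decompositions, minimal pairs, straightening relations, geometry or folding, and it needs the PBW basis only over $\Q(q)$. The results we quote are all stated in Section \ref{prelim}. They come from \cite{B,L,KL1,KL2}, apart from one adjunction from \cite{LV}.

\section{Preliminaries}\label{prelim}

\subsection{The Root System}

Fix a Cartan datum $(I,\cdot)$ of finite type, and identify $I$ with the set of simple roots. Write $\Phi^+\subset\N I$ for the positive roots, $W$ for the Weyl group and $\omega_i$ for the fundamental weights. For a weight $\mu$ put $\langle i,\mu\rangle=2\,(i\cdot\mu)/(i\cdot i)$.

Fix a reduced decomposition $s_{i_1}\cdots s_{i_N}$ of the longest element of $W$, and set
\[
 w_k=s_{i_N}\cdots s_{i_{k+1}}\quad(0\le k\le N),\qquad \al_k=w_k(i_k)\quad(1\le k\le N).
\]
By \cite[Ch.~VI, \S1.6, Cor.~2]{B}, the $\al_k$ list $\Phi^+$ without repetition, and
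\begin{equation}\label{inversions}
 w_k^{-1}\al_l \text{ is a positive root}\iff l\le k.
\end{equation}
The associated convex order is $\al_1<\dots<\al_N$. We need convexity only in the following form.

\begin{lemma}\label{convex}
Suppose $n\al_k$ is written as a sum of positive roots which are all $\le\al_k$, or all $\ge\al_k$. Then every summand is $\al_k$.
\end{lemma}

\begin{proof}
Apply $w_k^{-1}$ in the first case and $-w_{k-1}^{-1}$ in the second. By \eqref{inversions} we obtain a sum of positive roots equal to $n$ times the simple root $i_k$. Each of them must be $i_k$, which is the image of $\al_k$.
\end{proof}

We write $m\in\N^{\Phi^+}$ as $(m_1,\dots,m_N)$ and put $|m|=\sum_k m_k\al_k$. The indicator function of a root $\al$ is $1_\al$.

\subsection{The Quantum Group}

Let $U$ be the quantum group of \cite{L} over $\Q(q)$, where $q$ is the inverse of Lusztig's $v$. Let $\f=\bigoplus_{\nu\in\N I}\f_\nu$ be the subalgebra generated by the $E_i$. For a root $\al$ put $q_\al=q^{\al\cdot\al/2}$, and let $[n]_\al!$ be the balanced quantum factorial in $q_\al$. Lusztig's nondegenerate form on $\f$, with $(E_i,E_i)=(1-q_i^2)^{-1}$, identifies the graded dual $\f^*$ with $\f$. This makes $\f^*$ an algebra, but we think of its elements as linear functionals on $\f$.

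Let $T_j$ denote the symmetry $T''_{j,1}$. It acts by an algebra automorphism on $U$ and by a linear automorphism on each integrable $U$-module. We use two of its properties \cite[5.2.2, 5.2.7, 37.1.2]{L}.
\begin{itemize}
\item[(T1)] $T_j$ carries the $\mu$-weight space onto the $s_j\mu$-weight space, and $T_j(xz)=T_j(x)T_j(z)$ for $x\in U$ and $z$ in the module.
\item[(T2)] If $z\neq0$ has weight $-\mu$ and $F_jz=0$, then $a=\langle j,\mu\rangle$ is nonnegative, $E_j^{a+1}z=0$, and $T_jz=E_j^{(a)}z$, where $E_j^{(a)}=E_j^a/[a]_j!$.
\end{itemize}

The root vectors $E_{\al_k}=T_{i_N}\cdots T_{i_{k+1}}(E_{i_k})$ lie in $\f_{\al_k}$. Put $E_\al^{(n)}=E_\al^n/[n]_\al!$ and $E(m)=E_{\al_1}^{(m_1)}\cdots E_{\al_N}^{(m_N)}$.

\begin{theorem}[{\cite[1.4.4, 38.2.3, \S40.2]{L}}]\label{pbw}
The $E(m)$ form an orthogonal $\Q(q)$-basis of $\f$, and $(E_\al^{(n)},E_\al^{(n)})=\prod_{s=1}^n(1-q_\al^{2s})^{-1}$.
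\end{theorem}

The dual root vector is $E_\al^*=(1-q_\al^2)E_\al\in\f^*$. Since $(E_\al^*)^n=(1-q_\al^2)^n[n]_\al!\,E_\al^{(n)}$, the theorem gives
\begin{equation}\label{dualpower}
 (E_\al^*)^n\bigl(E(m)\bigr)=\begin{cases} q_\al^{-n(n-1)/2}&\text{if } m=n1_\al,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For a dominant weight $\la$, the left $\f$-module
\begin{equation}\label{V}
 V=\f\Big/\sum_{j\in I}\f E_j^{\langle j,\la\rangle+1}
\end{equation}
extends to an integrable $U$-module, in which the image $\xi$ of $1$ is a nonzero vector of weight $-\la$ killed by every $F_j$ \cite[3.5.6, 3.5.7]{L}. Its weights lie in $-\la+\N I$ and are permuted by $W$. By (T1), the weight space $V_{-y\la}$ is a line for each $y\in W$. Moreover, for any root $\delta$, positive or negative,
\begin{equation}\label{extremal}
 -y\la+\delta \text{ is a weight of } V\ \Longrightarrow\ y^{-1}\delta\text{ is positive},
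\end{equation}
because $-\la+y^{-1}\delta$ is then also a weight.

\subsection{KLR Algebras}

Let $\Bbbk$ be any field. For $\nu\in\N I$, let $R(\nu)$ be the graded KLR algebra over $\Bbbk$ of \cite{KL1,KL2,R}. We shall not need its defining relations. It contains orthogonal idempotents $e_\ii$ with sum $1$, indexed by the words $\ii=j_1\cdots j_r$ in the alphabet $I$ of weight $j_1+\dots+j_r=\nu$. We write $E_\ii=E_{j_1}\cdots E_{j_r}$.

Representations are graded and finite dimensional. We call $\ii$ a \emph{word of} $M$ if $e_\ii M\ne0$. The Grothendieck group is a module over $\A=\Z[q,q^{-1}]$, with $q$ acting by the shift that multiplies the graded dimension $\dim_q$ by $q$.

The following facts are from \cite[\S2.2, \S3.2]{KL1}, and from \cite{KL2} outside the simply laced case.
\begin{itemize}
\item[(K1)] The formula $[M](E_\ii)=\dim_q e_\ii M$ identifies the sum of the Grothendieck groups of the $R(\nu)$ with an $\A$-form $\f^*_\A$ of $\f^*$. In particular the classes of the simple representations of $R(\nu)$, taken up to shift, form a $\Q(q)$-basis of $\f_\nu^*$.
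\item[(K2)] Simple representations are absolutely simple. Hence the simple representations of $R(\nu_1)\otimes\dots\otimes R(\nu_t)$ are the outer tensor products of simple representations.
\item[(K3)] We have $R(0)=\Bbbk$. Up to shift, the nil-Hecke algebra $R(aj)$ has a single simple representation $L(j^a)$, and its graded dimension is $[a]_j!$.
\end{itemize}

\subsection{Induction and Restriction}

Concatenation gives a non-unital inclusion of $R(\nu_1)\otimes\dots\otimes R(\nu_t)$ in $R(\nu_1+\dots+\nu_t)$. The exact functor $\Res_{\nu_1,\dots,\nu_t}$ sends $M$ to the sum of those $e_\ii M$ for which $\ii$ is a concatenation of words of weights $\nu_1,\dots,\nu_t$. Its left adjoint is induction, which sends $X_1\boxtimes\dots\boxtimes X_t$ to a representation denoted $X_1\circ\dots\circ X_t$. (This is written with $\otimes$ in \cite{M1}.) Its right adjoint sends $X_1\boxtimes\dots\boxtimes X_t$ to a shift of $X_t\circ\dots\circ X_1$ \cite[Theorem 2.2]{LV}.

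Under (K1) we have $[X\circ Y]=[X][Y]$. We also use the \emph{shuffle formula} \cite[Lemma 2.20]{KL1} in its ungraded form. Choose a basis of each $X_s$ whose vectors lie in the spaces $e_\ii X_s$. Then $\dim e_\ii(X_1\circ\dots\circ X_t)$ is the number of ways to pick one basis vector in each factor and shuffle their words into $\ii$.

The next lemma is standard, and we apply it twice.

\begin{lemma}\label{head}
Let $X_s$ be a simple representation of $R(\nu_s)$ for $1\le s\le t$. Put $X=X_1\boxtimes\dots\boxtimes X_t$, $M=X_1\circ\dots\circ X_t$ and $\Res=\Res_{\nu_1,\dots,\nu_t}$. If $\dim\Res M=\dim X$, then $M$ has a simple head $L$, and $\Res L\cong X$.
\end{lemma}

\begin{proof}
The image of the unit map $X\to\Res M$ generates $M$, so this map is nonzero. Since $X$ is simple and the dimensions agree, it is an isomorphism. A submodule of $M$ with nonzero restriction therefore contains the image of $X$ and equals $M$. Thus $\Res$ kills every proper submodule, and so kills their sum. This sum is then the unique maximal submodule, and the quotient by it restricts to $X$.
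\end{proof}

\section{Simple Representations}

For distinct $m,n\in\N^{\Phi^+}$, write $n<m$ if $n_k<m_k$ at the last index $k$ where they differ. Write $n<'m$ if this inequality holds at the first such index. Put $\Res_m=\Res_{m_1\al_1,\dots,m_N\al_N}$.

\begin{theorem}[McNamara]\label{main}
There are simple representations $S_\al$ of $R(\al)$, for $\al\in\Phi^+$, with the following properties. Here $S_k=S_{\al_k}$,
\[
 \Delta(m)=S_1^{\circ m_1}\circ\dots\circ S_N^{\circ m_N},\qquad \nabla(m)=S_N^{\circ m_N}\circ\dots\circ S_1^{\circ m_1},
\]
and grading shifts are ignored in \textup{(2)--(5)}.
\begin{enumerate}
\item $[S_\al]=E_\al^*$.
\item The head $L(m)$ of $\Delta(m)$ is simple.
\item Each simple representation of $R(\nu)$ is isomorphic to $L(m)$ for exactly one $m$ with $|m|=\nu$.
\item The socle of $\nabla(m)$ is $L(m)$.
\item If $L(m')$ is a composition factor of $\Delta(m)$ or $\nabla(m)$, then $m'\le m$ and $m'\le' m$. The multiplicity of $L(m)$ in each of them is one.
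\end{enumerate}
\end{theorem}

The inequalities in (5) are those proved in \cite{M1}; in the statement there they are misprinted in the opposite direction. For example, in type $A_2$ the representation $L(0,1,0)$ occurs in $\Delta(1,0,1)$.

We first record how to remove a string of equal letters. For $j\in I$ and $a\in\N$, define $\partial_{j,a}\colon\f^*\to\f^*$ by
\[
 (\partial_{j,a}\phi)(x)=\phi(xE_j^{(a)}).
\]
Part (1) of the next lemma is \cite[Lemmas 3.7 and 3.8]{KL1}. Part (2) is the usual consequence for a perfect basis, compare \cite[\S2]{BKK}. We include both proofs.

\begin{lemma}\label{string}
Let $\phi\in\f^*$ vanish on $\f E_j^{a+1}$.
\begin{enumerate}
\item If $\phi$ is the class of a simple representation, then $\partial_{j,a}\phi$ is zero or the class of a simple representation.
\item If $[L]$ occurs in the expansion of $\phi$ in the basis of simple classes, then $[L]$ vanishes on $\f E_j^{a+1}$.
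\end{enumerate}
\end{lemma}

\begin{proof}
For a simple representation $L$ of $R(\nu)$, let $\eps(L)$ be the largest $b$ such that some word of $L$ ends in $j^b$. By (K1), $[L]$ vanishes on $\f E_j^{a+1}$ if and only if $\eps(L)\le a$, and $\partial_{j,a}[L]=0$ if $\eps(L)<a$.

Put $b=\eps(L)$ and choose a simple submodule $L'\boxtimes L(j^b)$ of $\Res_{\nu-bj,bj}L$. By maximality of $b$, no word of $L'$ ends in $j$. So the only shuffle of a word of $L'$ with $j^b$ that ends in $j^b$ is the concatenation, and Lemma \ref{head} applies to $L'\circ L(j^b)$. By adjunction $L$ is a quotient of this representation. Hence $L$ is its head and $\Res_{\nu-bj,bj}L\cong L'\boxtimes L(j^b)$. By (K3), this gives $\partial_{j,b}[L]=[L']$, which proves (1). It also shows that $L'$ and $b$ determine $L$.

For (2), write $\phi=\sum c_L[L]$ with all $c_L\neq0$, and let $b$ be the largest $\eps(L)$ that occurs. Then
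\[
 \partial_{j,b}\phi=\sum_{\eps(L)=b}c_L[L'].
\]
The $L'$ in this sum are pairwise non-isomorphic even up to shift, so the sum is nonzero. Thus $\phi$ does not vanish on $\f E_j^b$, and $b\le a$.
\end{proof}

We now construct the cuspidal representations. Fix $1\le k\le N$ and $n\ge1$, and put
\[
 \al=\al_k,\qquad i=i_k,\qquad w=w_k,\qquad u=w_{k-1}=ws_i,\qquad \la=n\omega_i.
\]
In the module $V$ of \eqref{V}, the extremal vectors
\[
 \xi_w=T_{i_N}\cdots T_{i_{k+1}}\xi,\qquad \xi_u=T_{i_N}\cdots T_{i_{k+1}}T_i\,\xi
\]
span $V_{-w\la}$ and $V_{-u\la}$ respectively. For a weight vector $z\in V$, define $D_z\in\f^*$ by requiring that $D_z(x)\,\xi_u$ be the component of $xz$ in $V_{-u\la}$. The matrix coefficient we want is $D=D_{\xi_w}$. It is supported in weight $w\la-u\la=n\al$.

\begin{lemma}\label{coefficient}
We have $D=q_\al^{n(n-1)/2}(E_\al^*)^n$. If $D(\f_\beta\f_\gamma)\ne0$, then $\beta$ is a sum of positive roots $\ge\al$ and $\gamma$ is a sum of positive roots $\le\al$.
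\end{lemma}

\begin{proof}
Suppose that $D(E(m)E(m'))\ne0$, so that $E(m)E(m')\xi_w$ is a nonzero multiple of $\xi_u$.

If $\delta$ is the largest root in the support of $m'$, then $E_\delta$ is the rightmost factor of this product, so $E_\delta\xi_w\ne0$. Thus $-w\la+\delta$ is a weight of $V$. By \eqref{extremal}, $w^{-1}\delta$ is positive, and by \eqref{inversions}, $\delta\le\al$.

If $\delta$ is the smallest root in the support of $m$, then $E_\delta$ is the leftmost factor, so $-u\la-\delta$ is a weight of $V$. Hence $u^{-1}\delta$ is negative and $\delta\ge\al$. Since the PBW monomials span $\f$, the second assertion follows.

Taking $m=0$, we see that $D(E(m'))\ne0$ forces $m'$ to be supported on roots $\le\al$. As $|m'|=n\al$, Lemma \ref{convex} gives $m'=n1_\al$. For this monomial, put $T=T_{i_N}\cdots T_{i_{k+1}}$ and use (T1) and (T2):
\[
 E_\al^{(n)}\xi_w=T(E_i^{(n)})\,T(\xi)=T(E_i^{(n)}\xi)=T(T_i\xi)=\xi_u.
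\]
So $D(E_\al^{(n)})=1$, and the first assertion follows from \eqref{dualpower}.
\end{proof}

\begin{lemma}\label{simple}
The functional $D$ is the class of a simple representation of $R(n\al)$.
\end{lemma}

\begin{proof}
The functional $D_\xi$ is nonzero because $V=\f\xi$, and it vanishes on each left ideal $\f E_j^{\langle j,\la\rangle+1}$. Choose a simple representation $L$ of $R(\la-u\la)$ whose class occurs in the expansion of $D_\xi$. By Lemma \ref{string}(2), $[L]$ vanishes on the same left ideals, so it factors through $V$. The image of $\f_{\la-u\la}$ in $V$ is the line $V_{-u\la}$. Therefore
\[
 [L]=cD_\xi\qquad\text{for some } c\in\Q(q)^\times.
\]

We claim that if $y=s_{j_l}\cdots s_{j_1}$ is a reduced expression and $z=T_{j_l}\cdots T_{j_1}\xi$, then $cD_z$ is zero or the class of a simple representation. We have just proved the case $l=0$. Suppose that the claim holds for $z$ and that $s_jy$ is longer than $y$. Then $y^{-1}(j)$ is positive, so $-y\la-j$ is not a weight by \eqref{extremal}, and $F_jz=0$. With $a=\langle j,y\la\rangle$, property (T2) says that
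\[
 D_z(\f E_j^{a+1})=0\qquad\text{and}\qquad D_{T_jz}=\partial_{j,a}D_z.
\]
Lemma \ref{string}(1) now gives the claim for $T_jz$, completing the induction.

Apply the claim to $z=\xi_u$. The functional $cD_{\xi_u}$ has weight zero and takes the value $c$ at $1$. It is therefore the class of a simple representation of $R(0)=\Bbbk$, so $c$ is a power of $q$. Now apply the claim to $z=\xi_w$. Since $D\neq0$ by Lemma \ref{coefficient}, $cD$ is the class of a simple representation. A grading shift removes the factor $c$.
\end{proof}

Define $S_\al$ to be the simple representation given by Lemma \ref{simple} for $n=1$. Lemmas \ref{coefficient} and \ref{simple} have three immediate consequences.
\begin{itemize}
\item[(C1)] $[S_\al]=E_\al^*$.
\item[(C2)] $S_\al^{\circ n}$ is simple for all $n$, since its class $(E_\al^*)^n$ is that of a simple representation.
\item[(C3)] In any word of $S_\al$, the weight of each prefix is a sum of positive roots $\ge\al$, and the weight of each suffix is a sum of positive roots $\le\al$.
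\end{itemize}

The rest of the argument follows \cite{KR,M1}. Put
\[
 X(m)=S_1^{\circ m_1}\boxtimes\dots\boxtimes S_N^{\circ m_N},
\]
which is simple by (C2) and (K2).

\begin{lemma}\label{restriction}
Let $M$ be $\Delta(m)$ or $\nabla(m)$, and let $n\in\N^{\Phi^+}$ satisfy $|n|=|m|$. If $\Res_nM\ne0$, then $n\le m$ and $n\le'm$. Moreover $\dim\Res_mM=\dim X(m)$.
\end{lemma}

\begin{proof}
By the shuffle formula, $\dim\Res_nM$ counts the ways to pick a basis vector in each cuspidal factor and shuffle their words into a concatenation $B_1\cdots B_N$, where $B_k$ has weight $n_k\al_k$. Take one such shuffle, and give colour $l$ to the letters coming from the factors $S_l$. Call an index $k$ \emph{pure} if $B_k$ consists of all the letters of colour $k$ and no others. In that case $n_k=m_k$.

Suppose that every index greater than $k$ is pure. Then $B_k$ is a shuffle of suffixes of the chosen words of colours $l\le k$. By (C3), the weight of a suffix of colour $l$ is a sum of positive roots $\le\al_l$. Together these roots add up to $n_k\al_k$, so by Lemma \ref{convex} they all equal $\al_k$. Hence the suffixes of colour $l<k$ are empty, and $B_k$ contains only letters of colour $k$. So either $n_k<m_k$ or $k$ is pure.

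Descending from $k=N$, we conclude that either $n<m$ or every index is pure. The same argument with prefixes, ascending from $k=1$, gives $n\le'm$. When $n=m$, the shuffles being counted are exactly those in which every index is pure, and their number is $\dim X(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) This is (C1).

(2) By (C2) and Lemma \ref{restriction}, we may apply Lemma \ref{head} to $\Delta(m)$. It shows that the head $L(m)$ is simple and that
\begin{equation}\label{top}
 \Res_mL(m)\cong X(m).
\end{equation}

(3) By \eqref{top}, Lemma \ref{restriction} and exactness, $m$ is the largest $n$ in the order $<$ with $\Res_nL(m)\ne0$. So the $L(m)$ are pairwise non-isomorphic. By Theorem \ref{pbw} there are $\dim\f_\nu$ of them with $|m|=\nu$, and by (K1) this is the number of simple representations of $R(\nu)$.

(4) Up to shift, adjunction gives
\[
 \Hom(K,\nabla(m))\cong\Hom(\Res_mK,X(m))
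\]
for any representation $K$. By \eqref{top}, $L(m)$ therefore embeds in $\nabla(m)$. The adjunction also shows that every nonzero submodule $K$ of $\nabla(m)$ has $\Res_mK\ne0$. But $\Res_m(\nabla(m)/L(m))=0$, by \eqref{top} and the dimension count in Lemma \ref{restriction}. A second simple submodule would embed in this quotient, so there is none.

(5) Let $M$ be $\Delta(m)$ or $\nabla(m)$. If $L(m')$ is a composition factor of $M$, then $\Res_{m'}M\ne0$ by \eqref{top} and exactness. Lemma \ref{restriction} gives $m'\le m$ and $m'\le'm$. Finally, $L(m)$ occurs in $M$ by (2) and (4), and it occurs only once because $\dim\Res_mM=\dim\Res_mL(m)\neq0$.
\end{proof}

\end{document}
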